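\documentclass{amsart}
\usepackage{amssymb,cmll}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ld}{\backslash}
\newcommand{\Db}{\overline D}

\begin{document}

\title{Untyping Typed Algebras with Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pous proved that in semirings, Kleene algebras, residuated lattices and involutive residuated lattices, an equation between well-typed terms has a typed proof as soon as it has an untyped one. We derive these theorems from a single construction: once the objects of a typed algebra are numbered by integers, its matrices with a single diagonal form an untyped algebra. We need no normalisation of terms, no factorisation of proofs, no cut elimination and no detour through linear logic. The sequent forms of the theorems follow from an integer count. The construction also settles the case of action algebras without zero, which Pous left open.
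\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivations.}

Rectangular matrices and relations between distinct sets obey familiar algebraic laws, except that each element has a source and a target, and operations apply only when these fit. Decision procedures, however, are usually written for one-sorted theories. The \emph{untyping theorems} of Pous~\cite{Pous} close this gap: for several theories, a well-typed equation may be proved without regard to types. This is how a Coq tactic for Kleene algebras is applied to heterogeneous relations~\cite{BP}.

The obstacle is that an untyped proof of a well-typed equation may pass through ill-typed terms. Pous avoids such terms by a different argument for each family of structures. For semirings and Kleene algebras, he normalises the occurrences of~$0$, introduces a restricted proof system, and shows that all proofs factor through it. For residuated structures, he moves to a cut-free sequent calculus, then to cyclic linear logic, and comes back using polarities.

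\subsection*{Overview.}

We leave the untyped proof as it is, and give a meaning to its ill-typed terms. Number the objects by integers, and consider the matrices of arrows in which only one diagonal $j-i=g$ is filled in. Call $g$ the \emph{degree}. Any two such matrices can be multiplied or divided, and each entry of the result comes from a single typed operation. When the degrees agree, we add and compare entry by entry; when they do not, the larger degree wins. Each axiom then holds either entry by entry, or by a comparison of integers. Since a well-typed term can be read back from one entry of its value, the theorems follow.
\begin{itemize}
\item For Kleene algebras, we adjoin a least and a greatest element. The star is then defined by looking at the sign of the degree.
\item For residuated lattices, involutive or not, nothing has to be adjoined. Pous states these cases for cut-free sequent calculi; we prove both the algebraic statements and his sequent statements.
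\end{itemize}
All proofs are self-contained.

\subsection*{Outline.}

In~\S\ref{sec:defs} we reduce untyping to the construction of a model. We build this model for Kleene algebras in~\S\ref{sec:ka} and for residuated lattices in~\S\ref{sec:rl}. Earlier work and action algebras are discussed in~\S\ref{sec:ccl}.

\section{Notation, typed structures}
\label{sec:defs}

The setting is that of~\cite{Pous}. We have a set $\mathcal T$ of \emph{objects} $n,m,p,q,r$, and an environment $\Gamma$ giving each variable $x$ a type $n\to m$. Terms are typed by the rule $x:\Gamma(x)$ and by those of the following rules that concern the signature at hand. A comma separates terms that have the same type.
\begin{gather*}
\frac{}{1,\bot:n\to n}\qquad
\frac{}{0:n\to m}\qquad
\frac{a:n\to m\quad b:m\to p}{a\cdot b:n\to p}\qquad
\frac{a:n\to n}{a^*:n\to n}\\[1ex]
\frac{a,b:n\to m}{a+b,\ a\vee b,\ a\wedge b:n\to m}\qquad
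\frac{a:n\to m}{-a:n\to m}\\[1ex]
\frac{a:n\to p\quad c:n\to m}{a\ld c:p\to m}\qquad
\frac{c:n\to m\quad b:p\to m}{c/b:n\to p}
\end{gather*}

A \emph{theory} consists of a signature and of axioms, which are (in)equations or implications between them. A \emph{typed algebra} $C$ has a set of objects, a \emph{homset} $C(n,m)$ of \emph{arrows} for each pair of objects, and operations whose sorts are given by the above rules. It must satisfy all well-typed instances of the axioms. An \emph{untyped algebra} is a typed algebra with one object, that is, an algebra in the ordinary sense.

We write $\vdash s=t$ when this equation follows from the axioms by equational reasoning, and $\vdash s=t:n\to m$ when it has such a derivation in which all steps are well typed. We use two standard facts, which also hold for $\le$ in ordered theories. First, if $\vdash s=t$, then $s$ and $t$ have the same value in every untyped algebra, under every valuation. Second, the terms of each type, modulo typed derivability, form a typed algebra $F$: two classes $[s],[t]\in F(n,m)$ are equal iff $\vdash s=t:n\to m$.

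\begin{defi}
A theory \emph{admits untyping} if, in every environment and for all $s,t:n\to m$, we have $\vdash s=t$ iff $\vdash s=t:n\to m$, and likewise for $\le$ if this relation is primitive in the theory.
\end{defi}

The right-to-left implication is obtained by erasing types. For the other one, we fix two terms $s,t:n_0\to m_0$, with typing derivations. These derivations mention finitely many objects, which we rename $0,\dots,N-1$. We put
\[
C(i,j)=F(i\bmod N,\ j\bmod N)\qquad(i,j\in\Z).
\]
With the operations of $F$, this is a typed algebra whose objects are the integers. An arrow of $C$ is always understood to come with its pair $(i,j)$.

\begin{lem}\label{lem:rep}
Let $U$ be an untyped algebra, with a relation ``$u$ represents $f$'' between elements of $U$ and arrows of $C$, such that:
\begin{enumerate}
\item[(i)] every arrow is represented by some element;
\item[(ii)] an element represents at most one arrow in each homset;
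\item[(iii)] the operations, constants included, preserve representation: if an operation is applied in $C$ to some arrows, and in $U$ to elements representing them, then the second result represents the first.
\end{enumerate}
Then $\vdash s=t$ entails $\vdash s=t:n_0\to m_0$. The same holds for $\le$, provided that $u\le v$ entails $f\le g$ whenever $u,v$ represent arrows $f,g$ of the same homset.
\end{lem}
\begin{proof}
Using~(i), give each variable $x$ of $s$ or $t$ a value in $U$ that represents $[x]$. By~(iii) and induction, for each judgement $a:p\to q$ in the two typing derivations, the value of $a$ represents $[a]\in C(p,q)$. If $\vdash s=t$, then $s$ and $t$ have the same value, so that $[s]=[t]$ in $C(n_0,m_0)$ by~(ii). The argument for $\le$ is identical.
\end{proof}

\section{Kleene algebras}
\label{sec:ka}

We build the algebra $U$ one operation at a time.

\subsection{Monoids}

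Typed monoids, over the signature $\{\cdot,1\}$, are categories. All our theories extend this one, so the following definition applies to each of them.

\begin{defi}
A \emph{diagonal} $u$ consists of an integer $|u|$, its \emph{degree}, and of an arrow $u_{ij}\in C(i,j)$ for all $i,j\in\Z$ with $j-i=|u|$. It \emph{represents} each of these entries. We let $D$ be the set of diagonals, and we define
\[
|1|=0,\quad 1_{ii}=1;\qquad\qquad
|uv|=|u|+|v|,\quad (uv)_{ik}=u_{ij}\,v_{jk}\quad(j=i+|u|).
\]
\end{defi}

\begin{lem}\label{lem:monoid}
$D$ is a monoid. Representation satisfies~(ii) and is preserved by the product and the unit. It satisfies~(i) if no homset of $C$ is empty.
\end{lem}
\begin{proof}
Both $(uv)w$ and $u(vw)$ have degree $|u|+|v|+|w|$ and entries $u_{ij}v_{jk}w_{kl}$. The unit laws also hold entry by entry. Condition~(ii) and preservation are read off the definition. To represent an arrow, put it in its place and fill the rest of its diagonal arbitrarily.
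\end{proof}

\begin{thm}
Monoids admit untyping.
\end{thm}
\begin{proof}
Add a fresh arrow to each homset of $F$, any product with a fresh factor being fresh. This gives a category with no empty homset, in which $[s]=[t]$ keeps its meaning. Use it in place of $F$, and apply Lemma~\ref{lem:rep} to $D$.
\end{proof}

\subsection{Non-commutative semirings}

In a typed semiring, each homset is a commutative monoid under $+$ and $0$; the product distributes over $+$ and is annihilated by $0$, on both sides. We add diagonals as follows:
\[
u+v=\begin{cases}
u&\text{if }|u|>|v|,\\
v&\text{if }|u|<|v|,\\
\text{the entrywise sum}&\text{if }|u|=|v|.
\end{cases}
\]
We then adjoin to $D$ an element $\infty$, absorbing for both sum and product. Finally, we adjoin an element $\zero$, neutral for the sum and absorbing for the product (so that $\zero\infty=\infty\zero=\zero$). Call the result $\Db$. We let $\zero$ represent the zero arrow of every homset. The element $\infty$ represents nothing, and is only there for the star.

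\begin{lem}\label{lem:semiring}
$\Db$ is a semiring, which is idempotent if $C$ is. Representation satisfies (i), (ii) and~(iii).
\end{lem}
\begin{proof}
However it is bracketed or ordered, a sum of diagonals is the entrywise sum of its summands of maximal degree. Hence the sum on $D$ is associative and commutative, and it is idempotent if that of $C$ is. The law $u(v+w)=uv+uw$ holds entry by entry if $|v|=|w|$. If, say, $|v|>|w|$, then $|uv|>|uw|$ and both sides are $uv$. The other distributive law is symmetric.

These laws and the monoid laws have the same variables on both sides, so they survive the addition of the absorbing element $\infty$. Adjoining a zero to such a structure yields a semiring.

Homsets contain $0$, whence~(i), and~(ii) is clear. For~(iii), two diagonals representing arrows of the same homset have the same degree, so they are added entrywise. Products of diagonals are covered by Lemma~\ref{lem:monoid}. When an argument is $\zero$, use $0+f=f+0=f$ and $0f=0$, $f0=0$ in $C$.
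\end{proof}

Lemma~\ref{lem:rep} now gives:

\begin{thm}
Semirings admit untyping.
\end{thm}

\subsection{Kleene algebras}

A Kleene algebra~\cite{Koz94} is an idempotent semiring with a star such that
\[
1+aa^*=a^*,\qquad ab\le b\Rightarrow a^*b\le b,\qquad ba\le b\Rightarrow ba^*\le b,
\]
where $a\le b$ abbreviates $a+b=b$. In $\Db$, the element $\zero$ is least, $\infty$ is greatest, and diagonals are ordered lexicographically:
\begin{equation}\label{eq:lex}
u\le v\quad\text{iff}\quad |u|<|v|,\ \text{ or }\ |u|=|v|\text{ and }u_{ij}\le v_{ij}\text{ for all entries.}
\end{equation}
Give $\zero$ the degree $-\infty$ and $\infty$ the degree $+\infty$, and put
\[
u^*=\begin{cases}
1&\text{if }|u|<0,\\
\text{the diagonal with entries }(u_{ii})^*&\text{if }|u|=0,\\
\infty&\text{if }|u|>0.
\end{cases}
\]

\begin{lem}\label{lem:star}
$\Db$ is a Kleene algebra, and the star preserves representation.
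\end{lem}
\begin{proof}
The law $1+uu^*=u^*$ reads $1+u=1$ if $|u|<0$, and $1+u\infty=\infty$ if $|u|>0$; both are true. If $|u|=0$, it holds entry by entry.

Assume $uv\le v$. The conclusion $u^*v\le v$ is trivial if $v$ is $\zero$ or $\infty$. Otherwise, the assumption forces $|u|\le0$. If $|u|<0$, then $u^*v=v$. If $|u|=0$, then $u_{ii}v_{ij}\le v_{ij}$ for all entries, whence $(u_{ii})^*v_{ij}\le v_{ij}$ in $C$. The other implication is symmetric.

Finally, let $u$ represent $f\in C(i,i)$. Either $|u|=0$, and $u^*$ has the entry $f^*$; or $u=\zero$ and $f=0$, and $u^*=1$ represents $1=1+0\cdot0^*=0^*$.
\end{proof}

By Lemmas~\ref{lem:rep}, \ref{lem:semiring} and~\ref{lem:star}:

\begin{thm}
Kleene algebras admit untyping.
\end{thm}

\subsection{Non-commutative rings}
\label{ss:ring}

Rings extend semirings with the axiom $a+(-a)=0$. It fails in $\Db$, where a sum of diagonals is never $\zero$, but ordinary matrices suffice here.

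\begin{thm}
Rings admit untyping.
\end{thm}
\begin{proof}
Let $U$ be the ring of matrices $(u_{ij})_{i,j\in\Z}$ with $u_{ij}\in C(i,j)$ and finitely many non-zero entries in each row. Say that $u$ represents $f\in C(i,j)$ if its row $i$ has $f$ in column $j$ and zeros elsewhere. In that case, row $i$ of $uv$ is $f$ times row $j$ of $v$, so the product preserves representation. The other conditions of Lemma~\ref{lem:rep} are immediate.
\end{proof}

\section{Residuated lattices}
\label{sec:rl}

A typed \emph{residuated monoid} is a category with partially ordered homsets, a monotone product, and two divisions such that
\[
ab\le c\iff b\le a\ld c\iff a\le c/b .
\]
It is a \emph{residuated lattice} if its homsets are lattices, with operations $\vee$ and $\wedge$. Either structure is (cyclic) \emph{involutive} if it has a constant $\bot$ such that
\[
a\ld\bot=\bot/a,\qquad (a\ld\bot)\ld\bot=a .
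\]
Negation and par are then defined by $a^\bot=a\ld\bot$ and $a\parr b=(b^\bot a^\bot)^\bot$.

\subsection{Dividing diagonals}

We use $D$ itself, ordered by~\eqref{eq:lex}. We put
\begin{align*}
|u\ld w|&=|w|-|u|,&(u\ld w)_{jk}&=u_{ij}\ld w_{ik}&&(i=j-|u|),\\
|w/v|&=|w|-|v|,&(w/v)_{ij}&=w_{ik}/v_{jk}&&(k=j+|v|).
\end{align*}
In the involutive case, $\bot$ is the diagonal of degree $0$ with entries $\bot$.

\begin{lem}\label{lem:res}
$D$ is a residuated monoid. It is a residuated lattice if $C$ is, and it is involutive if $C$ is. All operations preserve representation.
\end{lem}
\begin{proof}
Consider the three inequalities $uv\le w$, $v\le u\ld w$ and $u\le w/v$. If $|u|+|v|\ne|w|$, each of them says that $|u|+|v|<|w|$. Otherwise they say, respectively, that
\[
u_{ij}v_{jk}\le w_{ik},\qquad v_{jk}\le u_{ij}\ld w_{ik},\qquad u_{ij}\le w_{ik}/v_{jk}
\]
for all $i,j,k$ with $j-i=|u|$ and $k-j=|v|$. These conditions are equivalent in $C$. Monotonicity of the product follows from residuation, as usual.

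Diagonals of distinct degrees are comparable, and diagonals of the same degree have their entrywise join and meet as join and meet. Thus $D$ is a lattice when the homsets are. In each axiom for $\bot$, the two sides have the same degree, and their entries agree by the same axiom in $C$.

Divisions and $\bot$ preserve representation by definition. So do $\vee$ and $\wedge$, since representatives of arrows of the same homset have the same degree.
\end{proof}

\begin{lem}\label{lem:nonempty}
No homset of $C$ is empty.
\end{lem}
\begin{proof}
Write $p\sim q$ if $F(p,q)\neq\emptyset$. This relation is reflexive and transitive, and it is symmetric because $f\in F(p,q)$ gives $f\ld1\in F(q,p)$. The two objects of a derivable typing judgement are equivalent, and each premise of a typing rule shares an object with its conclusion. Hence all objects in the typing derivations of $s$ and $t$ are equivalent to $n_0$.
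\end{proof}

\begin{thm}
Residuated monoids, residuated lattices and their involutive versions admit untyping.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:rep} to $D$, using Lemmas~\ref{lem:monoid}, \ref{lem:res} and~\ref{lem:nonempty}. The condition on $\le$ holds because diagonals of the same degree are compared entrywise.
\end{proof}

\subsection{Gentzen proof system and cyclic MALL}

We now turn to the cut-free calculi of~\cite[\S3]{Pous}, which are typed versions of the full Lambek calculus~\cite{OK} and of cyclic linear logic~\cite{Yetter}, without additive constants. Here the degree is all we need.

We let $l,h$ range over lists of terms. The empty list $\epsilon$ is typed like $1$, and concatenation $l;h$ like a product. Terms of cyclic MALL are built from variables and their duals $x^\bot$, with $1,\bot,\otimes,\parr$ and the additives, which we write $\vee,\wedge$. Both $\otimes$ and $\parr$ are typed like a product, and $x^\bot:m\to n$ when $\Gamma(x)=n\to m$. The typed calculi are given in Figs.~\ref{fig:lambek} and~\ref{fig:mall}; in the rules for $\vee$ and $\wedge$, the conclusion is required to be well typed. The untyped calculi are obtained by deleting subscripts and typing conditions.

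\begin{figure}[t]
\begin{gather*}
\frac{\Gamma(x)=n\to m}{x\vdash_{nm}x}\qquad
\frac{}{\epsilon\vdash_{nn}1}\qquad
\frac{l;l'\vdash_{nm}a}{l;1;l'\vdash_{nm}a}\\[1ex]
\frac{l;b;c;l'\vdash_{nm}a}{l;b\cdot c;l'\vdash_{nm}a}\qquad
\frac{l\vdash_{nm}a\quad l'\vdash_{mp}a'}{l;l'\vdash_{np}a\cdot a'}\,(\cdot)\\[1ex]
\frac{b:p\to m\quad l;b\vdash_{nm}a}{l\vdash_{np}a/b}\qquad
\frac{l':m\to q\quad h\vdash_{nm}b\quad l;c;l'\vdash_{pq}a}{l;c/b;h;l'\vdash_{pq}a}\,(/)\\[1ex]
\frac{b:n\to p\quad b;l\vdash_{nm}a}{l\vdash_{pm}b\ld a}\qquad
\frac{l:p\to m\quad h\vdash_{mn}b\quad l;c;l'\vdash_{pq}a}{l;h;b\ld c;l'\vdash_{pq}a}\,(\ld)\\[1ex]
\frac{l\vdash_{nm}a_i}{l\vdash_{nm}a_1\vee a_2}\qquad
\frac{l;b;l'\vdash_{nm}a\quad l;c;l'\vdash_{nm}a}{l;b\vee c;l'\vdash_{nm}a}\\[1ex]
\frac{l\vdash_{nm}a\quad l\vdash_{nm}b}{l\vdash_{nm}a\wedge b}\qquad
\frac{l;b_i;l'\vdash_{nm}a}{l;b_1\wedge b_2;l'\vdash_{nm}a}
\end{gather*}
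\caption{Typed sequent calculus for residuated lattices.}
\label{fig:lambek}
\end{figure}

\begin{figure}[t]
\begin{gather*}
\frac{\Gamma(x)=n\to m}{\vdash_m x^\bot;x}\qquad
\frac{}{\vdash_n 1}\qquad
\frac{\vdash_n l}{\vdash_n\bot;l}\qquad
\frac{a:n\to m\quad\vdash_m l;a}{\vdash_n a;l}\\[1ex]
\frac{\vdash_n a;b;l}{\vdash_n a\parr b;l}\qquad
\frac{\vdash_n l;a\quad\vdash_n b;h}{\vdash_n l;a\otimes b;h}\,(\otimes)\qquad
\frac{\vdash_n a_i;l}{\vdash_n a_1\vee a_2;l}\qquad
\frac{\vdash_n a;l\quad\vdash_n b;l}{\vdash_n a\wedge b;l}
\end{gather*}
\caption{Typed sequent calculus for cyclic MALL.}
\label{fig:mall}
\end{figure}

\begin{lem}\label{lem:count}
If $l\vdash a$ with $l:n\to m$ and $a:n'\to m'$, then $n=n'$ iff $m=m'$. If $\vdash l$ with $l:n\to m$, then $n=m$.
\end{lem}
\begin{proof}
Take any function $d:\mathcal T\to\Z$, and define a degree $\delta$ on terms and lists. Put $\delta(x)=d(m)-d(n)$ when $\Gamma(x)=n\to m$, and $\delta(x^\bot)=-\delta(x)$. Interpret $1$, $\bot$ and $\epsilon$ as $0$; products, $\otimes$, $\parr$ and concatenation as addition; $\vee$ as maximum and $\wedge$ as minimum. Put $\delta(a\ld c)=\delta(c/a)=\delta(c)-\delta(a)$.

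By induction on typing, every term or list of type $n\to m$ has degree $d(m)-d(n)$. The untyped rules are sound in the ordered group $\Z$: if $l\vdash a$ then $\delta(l)\le\delta(a)$, and if $\vdash l$ then $0\le\delta(l)$. The two hypotheses thus give, respectively,
\[
d(m)-d(n)\le d(m')-d(n')\qquad\text{and}\qquad d(n)\le d(m).
\]
Since $d$ is arbitrary, both claims follow.
\end{proof}

\begin{thm}
If $l,a:n\to m$, then $l\vdash a$ iff $l\vdash_{nm}a$. If $l:n\to n$, then $\vdash l$ iff $\vdash_n l$.
\end{thm}
\begin{proof}
Typed derivations erase to untyped ones. Conversely, we decorate an untyped derivation, by induction. For an unlabelled rule, a typing of the conclusion directly provides the typing conditions and the types of the premises. For the four labelled rules, it provides the following types:
\[
\begin{array}{cl}
(\cdot)& l:n\to m,\quad l':m\to p,\quad a:n\to m',\quad a':m'\to p;\\[.3ex]
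(/)& l:p\to r,\quad c:r\to m,\quad b:n\to m,\quad h:n\to m',\quad l':m'\to q;\\[.3ex]
(\ld)& l:p\to m',\quad h:m'\to n,\quad b:m\to n,\quad c:m\to r,\quad l':r\to q;\\[.3ex]
(\otimes)& l;a:n\to m,\quad b;h:m\to n.
\end{array}
\]
Lemma~\ref{lem:count}, applied to the left premise sequent, gives $m=m'$ in the first three cases and $m=n$ in the last. The premises then have the types required by the typed rule, and the induction hypothesis applies.
\end{proof}

The derivation itself is unchanged, so the theorem also holds for the multiplicative fragments, that is, for residuated monoids and cyclic MLL.

\section{Conclusions and directions for future work}
\label{sec:ccl}

The untyping theorems for semirings, Kleene algebras and residuated structures have a common cause: the integers can record types, and their total order resolves every mismatch. Unlike those of~\cite{Pous}, our proofs have not been checked in a proof assistant. It would be worthwhile to formalise them.

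\subsection{References and related work}

The statements of~\S\ref{sec:ka} and~\S\ref{sec:rl} are due to Pous~\cite{Pous}; our contribution there is the proof. Typed Kleene algebras and the model-theoretic approach to untyping go back to Kozen~\cite{Koz98}. His theorem covers universal formulas, but excludes $1$ and the star, keeping only strict iteration. One could also treat Kleene algebras with full matrices, in the style of~\S\ref{ss:ring}, at the price of constructing the star of a matrix and verifying its axioms as in~\cite{Koz94}. Diagonals avoid this work.

The ingredients of $D$ are known for one-sorted algebras. Its product and order are those of a lexicographic wreath product~\cite{HM}. The closest construction we know is that of \emph{kites}~\cite{DK,BD}. In particular, Botur and Dvure\v censkij~\cite{BD} order a union of powers of an integral residuated lattice lexicographically, multiply with a shift, and check residuation by the same case distinction as in Lemma~\ref{lem:res}. A sum that keeps only the leading terms is used in exploded and layered semirings~\cite{Parker,IKR}. Links between categories and wreath products are classical in semigroup theory~\cite{Tilson}. What we add is to take the entries in a typed algebra whose objects are the positions, so that well-typed terms never meet a mismatch of degrees.

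The degree in Lemma~\ref{lem:count} is a weighted form of van Benthem's count invariant~\cite{vB}, which was extended to additives, using minima and maxima, in~\cite{VSM}. The second half of that lemma is the property on which Pous bases his optimisation of proof search~\cite[\S4]{Pous}.

\subsection{Handling other structures}

An \emph{action algebra}~\cite{Pratt} is a Kleene algebra with two divisions satisfying the residuation law; an \emph{action lattice} also has meets. Pous asks whether untyping holds for action algebras~\cite[\S5.2]{Pous}. He notes that $0$ must be excluded, because of the well-typed law $y\cdot(\top\ld x)\le\top\cdot x$, with $\top=0/0$, which has an untyped proof but in general no typed one. Since we used the same order on diagonals for the star and for the divisions, we can answer the question.

\begin{thm}
In action algebras and in action lattices, if $s,t:n\to m$ do not contain $0$, then $\vdash s=t$ iff $\vdash s=t:n\to m$.
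\end{thm}
\begin{proof}
By Lemma~\ref{lem:star}, $\Db$ is a Kleene algebra. It is a lattice if $D$ is, being $D$ with two bounds adjoined. We extend the divisions from $D$ to $\Db$.
\begin{itemize}
\item If $u=\zero$ or $w=\infty$, then $uv\le w$ for all $v$, and we put $u\ld w=\infty$.
\item Otherwise, if $u=\infty$ or $w=\zero$, then $uv\le w$ only for $v=\zero$, and we put $u\ld w=\zero$.
\item If $u$ and $w$ are diagonals, then $uv\le w$ and $v\le u\ld w$ both hold for $v=\zero$, both fail for $v=\infty$, and are equivalent for $v\in D$ by Lemma~\ref{lem:res}.
\end{itemize}
The other division is symmetric. Thus $\Db$ is an action algebra, or an action lattice.

Now let only diagonals represent arrows. Conditions (i) and~(ii) hold, and~(iii) holds for every operation except the constant $0$. As $s$ and $t$ do not contain this constant, the proof of Lemma~\ref{lem:rep} applies.
\end{proof}

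\end{document}
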